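\documentclass[12pt,a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}[1]{\overline{\mathcal{M}}_{0,#1}}
\newcommand{\cnt}{\mathbf{c}}
\newcommand{\far}{\mathrm{far}}
\newcommand{\nul}{\mathrm{null}}
\newcommand{\El}{\mathcal{E}}
\newcommand{\pa}{\mathsf{a}}
\newcommand{\pb}{\mathsf{b}}
\newcommand{\pg}{\mathsf{g}}
\newcommand{\ph}{\mathsf{h}}
\newcommand{\pI}{\mathsf{i}}
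\newcommand{\pk}{\mathsf{k}}
\newcommand{\pP}{\mathsf{p}}
\newcommand{\pZ}{\mathsf{z}}
\newcommand{\pM}{\mathsf{m}}

\title{Arbitrary splits and realizations in the plane and on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the number of complex realizations of a minimally rigid graph, in the plane or on the sphere, can be computed by cutting the graph along any set of vertices. Each side has a class in a vector space that depends only on the separator, and the number of realizations is the product of the two classes. This extends the formulas for calligraphs, where the separator consists of an edge and one more vertex. For the plane we construct a moduli space that takes over the role of the space of stable rational curves. The key result is that the classes of graphs span all symmetric cycle classes of the moduli space, so that no product formula with shorter vectors exists. As applications, we prove that both realization numbers can be computed in polynomial time for graphs of bounded treewidth, and that both are \#P-hard to compute in general.
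\end{abstract}

\section{Introduction}
\label{introduction}

Prescribe general lengths for the edges of a graph~$G$, and consider the ways of placing its vertices in the complex plane so that these lengths are attained. If, up to direct isometries, there is at least one placement and there are only finitely many, then $G$ is \emph{minimally rigid} and their number is written $\cnt_2(G)$. The same graphs are minimally rigid on the complex sphere, where the corresponding number is written $\cnt_{S^2}(G)$. The two numbers can differ: for the triangular prism they are $24$ and~$32$. Recursive algorithms for them are given in \cite{CGG18} and~\cite{GGS20}, and \cite{DGS25} extends the planar one to all rigid graphs. No polynomial bound is known for these algorithms, so it is useful to understand how the two numbers behave when a graph is cut into smaller pieces.

\minisec{Our result}
We prove a product formula for cuts along any number of vertices, in both geometries and with no hypothesis on the two sides, and we show that the vectors in the formula have the least possible length. We deduce that computing $\cnt_2$ and $\cnt_{S^2}$ is fixed-parameter tractable with respect to treewidth, and is \#P-hard in general.

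\minisec{Previous work}
Jackson and Owen~\cite{JO19} give formulas in the plane for cuts along two vertices or three edges. Grasegger, El Hilany, and Lubbes \cite[Theorem~I]{GEL24} treat cuts along three vertices, provided that two of them are adjacent and that each side has one degree of freedom. They call such a side a \emph{calligraph}, assign three integers to it, and express $\cnt_2(G)$ as a product of two triples. This is still the gluing tool used in the recent paper~\cite{DNS26}.

The closest work, and our starting point, is the paper of Gallet, Grasegger, Lubbes, and Schicho~\cite{GGLS23}. Its main theorem is the same formula for~$\cnt_{S^2}$. The proof pushes an intersection product forward from the moduli space $\M{2n}$ of stable rational curves to~$\M{6}$, and the authors ask whether the planar formula also has a proof by moduli spaces. We take the idea of pushing forward from them, and we answer their question. On the sphere, the mere existence of a product formula for larger separators is a direct extension of \cite[Section~4]{GGLS23}. The new parts of this paper are the planar case, the optimality in both geometries, and the two complexity results. The hardness result shows that, unless all problems in \#P can be solved in polynomial time, the answer to the question of Jackson and Owen whether realization numbers can be determined efficiently \cite[Problem~10.1 of the arXiv version]{JO19} is negative.

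Several other ingredients have known origins. Comparing orders of magnitude of differences of isotropic coordinates is the basis of \cite{CGG18} and~\cite{CDG25}. Our planar moduli space is modeled on wonderful and tropical compactifications \cite{DP95,Tev07}. The labels of its boundary, and their spherical counterparts, are relatives of the NAC- and NAP-colorings of \cite{GLS19,GGLS21}. The rank of the matrix of all gluings, and the link between finite rank and algorithms for bounded treewidth, come from the theory of connection matrices \cite{FLS07,Lov12}.

\minisec{The technique}
In either geometry, we compactify the placements of a vertex set~$S$ to a smooth projective variety~$X_S$ with flat forgetful morphisms. A graph containing~$S$ defines a cycle class on~$X_S$, and flatness turns gluing into multiplication. The harder task is to find out which classes come from graphs. We describe symmetric divisors by functions on a finite set of labels, and we show that removing a vertex of degree two acts on these functions by a short combinatorial rule. Vertices of degree two can then be used as gates of a circuit. Such circuits compute every function of the labels, which gives optimality. They can also count the independent sets of a graph, which gives hardness.

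\minisec{Structure of the paper}
Section~\ref{splits} fixes the terminology and states the results. Section~\ref{moduli} introduces the moduli spaces, and Section~\ref{reduction} proves the product formula. Section~\ref{description} establishes the rule for vertices of degree two. Section~\ref{classes} uses it to complete the proof of the main theorem, and recovers the formulas for calligraphs. Section~\ref{recursion} contains the algorithm and Section~\ref{hardness} the proof of hardness.

\section{Minimally rigid graphs and splits}
\label{splits}

A \emph{realization} of a graph $G=(V,E)$ is a map from $V$ to $\C^2$, or to the quadric $\{x^2+y^2+z^2=1\}\subset\C^3$. Squared distances are measured by the complexified Euclidean quadratic form. Realizations are counted modulo $\mathrm{SO}_2(\C)\ltimes\C^2$, respectively $\mathrm{SO}_3(\C)$, so an edge has one realization and a triangle has two. By \cite{Pol27,Lam70}, the graph~$G$ is minimally rigid exactly when $|E|=2|V|-3$ and every subgraph on $n'\ge2$ vertices has at most $2n'-3$ edges.

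\begin{notation}
The symbol $\cnt$ stands for $\cnt_2$ or $\cnt_{S^2}$, according to the geometry under consideration. We set $\cnt(G)=0$ if $G$ is not minimally rigid, for instance if it has a double edge. Throughout, $S$ is a finite set with $k\ge2$ elements. We write $\chi(\cdot)$ for the indicator of a condition.
\end{notation}

\begin{definition}
An \emph{$S$-graph} is a simple graph $H=(V,E)$ with $S\subseteq V$. Its \emph{codimension} is $|E|-2|V\setminus S|$. The \emph{gluing} $H_1\cup_S H_2$ of two $S$-graphs arises from their disjoint union by identifying the two copies of~$S$; edges are not identified. We call $(H_1,H_2)$ a \emph{split} of $H_1\cup_S H_2$ along~$S$.
\end{definition}

A gluing with $n$ vertices has $2n-3$ edges if and only if the two codimensions add up to $2k-3$. If it is minimally rigid, the subgraph condition shows that both codimensions lie between $0$ and $2k-3$. We can now state the main theorem.

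\begin{theorem}
\label{theorem:main}
Fix the plane or the sphere. For $0\le j\le 2k-3$ there are finite-dimensional $\Q$-vector spaces $N_S^j$, perfect pairings $N_S^j\times N_S^{2k-3-j}\to\Q$, and a class $[H]\in N_S^j$ for each $S$-graph~$H$ of codimension~$j$, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item If $H_1$ and $H_2$ have codimensions $j$ and $2k-3-j$, then
\[
\cnt(H_1\cup_S H_2)=[H_1]\cdot[H_2]\,.
\]
\item The classes of $S$-graphs span $N_S^j$. Hence the infinite matrix $\bigl(\cnt(H_1\cup_S H_2)\bigr)$, with $H_1$ and $H_2$ as in~(a), has rank exactly $d_j(k):=\dim N_S^j$, and no bilinear formula for its entries uses shorter vectors.
\item We have $\sum_j d_j(k)=2^{\Theta(k\log k)}$. If $B_k$ is the number of partitions of~$S$, then
\[
d_1(k)=
\begin{cases}
\binom{B_k+1}{2}-1-\binom k2 & \text{in the plane,}\\[1mm]
\frac{3^k-1}{2}-k-\binom k2 & \text{on the sphere.}
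\end{cases}
\]
\end{enumerate}
\end{theorem}

The spaces $N_S^j$ are explicit; see Definition~\ref{definition:class}. For $k=3,4,5$ the values of $d_1(k)$ are $11$, $113$, $1367$ in the plane and $7$, $30$, $106$ on the sphere. Thus a general cut along three vertices needs eleven numbers in the plane and seven on the sphere. When the separator contains an edge, three numbers suffice in both cases, and we get back \cite[Theorem~I]{GEL24} and \cite[Theorem~2.6]{GGLS23}; see Corollary~\ref{corollary:calligraphs}.

\begin{theorem}
\label{theorem:treewidth}
If $G$ is a minimally rigid graph with $n$ vertices and treewidth $\omega\ge2$, then $\cnt_2(G)$ and $\cnt_{S^2}(G)$ can be computed in time $2^{O(\omega\log\omega)}n^{O(1)}$.
\end{theorem}

\begin{theorem}
\label{theorem:hardness}
Computing $\cnt_2$ for minimally rigid graphs is \#P-hard under polynomial-time Turing reductions. The same holds for $\cnt_{S^2}$.
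\end{theorem}

\section{Plane and sphere configurations in moduli spaces}
\label{moduli}

In this section we set up moduli spaces for the two geometries so that they have the same formal properties. We begin with the combinatorial objects that index their boundaries.

\begin{definition}
In the plane, a \emph{label} on $S$ is a pair $\rho=(\alpha,\beta)$ of partitions of~$S$, and its \emph{conjugate} is $\bar\rho=(\beta,\alpha)$. A pair $\{u,v\}$ is \emph{null} if both $u\sim_\alpha v$ and $u\sim_\beta v$ hold, and it is \emph{far} if neither holds.

On the sphere, a \emph{label} is a map $s\colon S\to\{+,0,-\}$, and its \emph{conjugate} is $-s$. A pair $\{u,v\}$ is \emph{null} if $s_u=s_v=0$, and it is \emph{far} if $\{s_u,s_v\}=\{+,-\}$.

In both cases the remaining pairs are \emph{neutral}, and a label is \emph{trivial} if all pairs are neutral. A \emph{weight} on~$S$ is a $\Q$-valued function on labels that is invariant under conjugation and vanishes on trivial labels.
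\end{definition}

By restricting labels, we regard a weight on~$S$ as a weight on any larger set. Notice that a planar label has no far pair only if $\alpha$ or $\beta$ consists of a single block. Indeed, elements of different blocks of~$\alpha$ must then be equivalent under~$\beta$. Hence in a trivial planar label one partition has a single block and the other consists of singletons. A spherical label is trivial if it has at most one zero and its other values agree.

\begin{proposition}
\label{proposition:moduli}
In each geometry there are smooth projective varieties $X_S$ of dimension $2k-3$, finite groups $W_S$ acting on them, and forgetful morphisms $\pi\colon X_V\to X_S$ for $S\subseteq V$. These morphisms are compatible with composition and equivariant for surjections $W_V\to W_S$, and the following hold.
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} A dense open subset $U_S\subset X_S$ parametrizes nondegenerate realizations of~$S$ up to direct isometries. Normalizing two vertices identifies $U_S$ with an open subset of $\C\times(\C^2)^{k-2}$, and the forgetful morphisms with coordinate projections. The \emph{boundary} $X_S\setminus U_S$ is a simple normal crossing divisor. The \emph{strata}, namely $X_S$ and the nonempty intersections of boundary divisors, are irreducible and generate the Chow group.
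\item\label{M2} The $W_S$-orbits of boundary divisors correspond to the nontrivial labels up to conjugation. A boundary divisor of~$X_V$ with label~$\rho$ maps onto one with label~$\rho|_S$ if $\rho|_S$ is nontrivial, and does not map into the boundary otherwise. Pullbacks of boundary divisors are reduced sums of boundary divisors.
\item\label{M3} The forgetful morphisms are flat.
\item\label{M4} The distance identifies $X_{\{u,v\}}$ with~$\PP^1$. Let $e_{uv}$ be the pullback of the class of a point under $\pi_{uv}\colon X_V\to X_{\{u,v\}}$. If $G=(V,E)$ has $2|V|-3$ edges, then $\cnt(G)=\int_{X_V}\prod_{uv\in E}e_{uv}$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof for the sphere]
Following~\cite{GGS20}, let $X_S$ be the moduli space $\M{2k}$ of stable rational curves with marked points $P_u,Q_u$ for $u\in S$, and let $U_S$ be the locus of smooth curves. The group $W_S=(\Z/2)^S$ exchanges $P_u$ with~$Q_u$, independently for each~$u$. The boundary divisors $D_I=D_{I^c}$ correspond to the partitions of the marked points into two sets $I$, $I^c$ of size at least two. Put $s_u=+$, $0$, or $-$ if $I$ contains two, one, or none of $P_u,Q_u$. Then \ref{M1}--\ref{M3} are standard properties of $\M{2k}$; see \cite{Knu83,Kee92}. The distance of $u$ and~$v$ is encoded by the cross-ratio of $P_u,Q_u,P_v,Q_v$, and \ref{M4} is proved in~\cite{GGS20} for minimally rigid graphs. For the other graphs the map $X_V\to(\PP^1)^E$ is not dominant, so both sides vanish.
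\end{proof}

\begin{proof}[Proof for the plane]
Use isotropic coordinates $(x,y)$, and write $x_{uv}=x_u-x_v$ and $y_{uv}=y_u-y_v$. The squared distance is $x_{uv}y_{uv}$. The direct isometries are generated by the translations and the maps $(x,y)\mapsto(cx,c^{-1}y)$. Let $U_S$ be the quotient of the set where all $x_{uv}$ and $y_{uv}$ are nonzero.

We call the functions $x_{uv}$ and $1/y_{uv}$ \emph{letters}; their signs play no role. A direct isometry multiplies all letters by the same constant, so their ratios are functions on~$U_S$. We define $X_S$ as the closure of the image of~$U_S$ in a product of copies of~$\PP^1$ under all ratios of two letters. The forgetful morphisms are induced by projections of these products. The group $W_S=\Z/2$ acts by the reflection $x\leftrightarrow y$.

\emph{Charts.} Choose two spanning trees $T_x$ and $T_y$ on~$S$. List the letters $x_e$ for $e\in T_x$ and $1/y_e$ for $e\in T_y$ in some order as $z_0,\dots,z_m$, where $m=2k-3$, and put $t_i=z_i/z_{i-1}$. Summing along paths in the trees gives
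\begin{equation}
\label{equation:letters}
x_{uv}=z_i\,g_{uv}(t)\,,\qquad y_{uv}=z_l^{-1}\,g'_{uv}(t)\,.
\end{equation}
Here $z_i$ is the first listed letter on the path from $u$ to~$v$ in~$T_x$, and $z_l$ is the last listed letter on the path in~$T_y$. The factors $g_{uv}$ and $g'_{uv}$ are polynomials with constant term~$\pm1$. Let $A\subseteq\C^m$ be the neighborhood of the origin where none of them vanishes. Then $U_S=A\cap\{t_1\cdots t_m\ne0\}$. Every ratio of letters is a unit on~$A$ times a product of consecutive~$t_i$, or the inverse of such a function. So the map $U_S\to X_S$ extends to~$A$. The $t_i$ are among the coordinates of~$X_S$, hence the extension is an isomorphism onto the open set $\{p\in X_S: t(p)\in A\}$.

For $p\in X_S$ write $z\preceq z'$ if $z/z'$ is finite at~$p$. This is a total preorder on the letters, and we compare the $y_{uv}$ with each other in the same way. From $x_{uv}=x_{uw}+x_{wv}$ we get
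\begin{equation}
\label{equation:ultrametric}
x_{uv}\preceq\max(x_{uw},x_{wv})\,,\qquad\text{and likewise}\qquad y_{uv}\preceq\max(y_{uw},y_{wv})\,.
\end{equation}
Take minimum spanning trees. This means that $x_e\preceq x_{uv}$ for each edge~$e$ on the path from $u$ to~$v$ in~$T_x$, and likewise for~$T_y$. List their letters so that $z_0\succeq\dots\succeq z_m$. Then all $t_i$ are finite at~$p$ and the polynomials in~\eqref{equation:letters} do not vanish there. So the charts cover~$X_S$, which is therefore smooth with normal crossing boundary.

\emph{Strata.} Cut the preorder of~$p$ between two consecutive equivalence classes, and call the letters below the cut \emph{small}. Declare $u\sim_\alpha v$ if $x_{uv}$ is small, and $u\sim_\beta v$ if $1/y_{uv}$ is not small. By~\eqref{equation:ultrametric} this defines a nontrivial label. We order labels by inclusion of their sets of small letters. The preorder of~$p$ is then the same thing as a chain of nontrivial labels, possibly empty.

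Given any such chain, choose minimum spanning trees and a decreasing list for its preorder. All points with this chain lie in the resulting chart. By~\eqref{equation:letters}, they form the subset of~$A$ where $t_i=0$ exactly for the indices with $z_i\prec z_{i-1}$. This is a nonempty open subset of a coordinate subspace. Consequently, the points whose chain contains a given label~$\rho$ form a smooth irreducible divisor~$D_\rho$. Several of these divisors meet if and only if their labels form a chain, and then the intersection is irreducible. We have decomposed $X_S$ into open subsets of affine spaces, so the strata generate the Chow group \cite[Sections~1.8 and~1.9]{Ful98}. This proves~\ref{M1}. The reflection maps $D_\rho$ to~$D_{\bar\rho}$.

\emph{Forgetful morphisms.} It suffices to treat $V=S\cup\{w\}$. Let $p\in X_V$; the preorder of~$\pi(p)$ is the restriction of that of~$p$. Take minimum spanning trees for~$\pi(p)$. Attach $w$ as a leaf to~$T_x$ along a smallest $x_{uw}$, and to~$T_y$ along a smallest $y_{vw}$. By~\eqref{equation:ultrametric} we obtain minimum spanning trees for~$p$. In the corresponding charts $\pi$ deletes two letters from the list, so its components are products of pairwise disjoint nonempty sets of the variables~$t_i$. Such a map is flat, and coordinate hyperplanes have reduced pullbacks. This gives \ref{M2} and~\ref{M3}.

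\emph{Counting.} The integral in~\ref{M4} is the number of points in a general fiber of $X_V\to(\PP^1)^E$. For dimension reasons this fiber lies in~$U_V$. For the same reason, no realization with general edge lengths has $x_{uv}=0$ or $y_{uv}=0$ for some pair. So the fiber consists of all realizations up to direct isometries, and it is empty unless $G$ is minimally rigid.
\end{proof}

A weight~$f$ defines an invariant divisor $D(f)$, in which the coefficient of a boundary divisor is the value of~$f$ at its label. By~\ref{M2} we have $\pi^*D(f)=D(f)$. Let $\far_{uv}$ and $\nul_{uv}$ be the indicators of the labels in which $\{u,v\}$ is far, respectively null. The line $X_{\{u,v\}}$ has one far boundary point. It has one null boundary point in the plane and two on the sphere. Hence, as classes,
\begin{equation}
\label{equation:edge}
D(\far_{uv})=e_{uv}\,,\qquad
D(\nul_{uv})=\begin{cases}e_{uv}&\text{in the plane,}\\ 2e_{uv}&\text{on the sphere.}\end{cases}
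\end{equation}

\section{Reduction to the moduli space of the separator}
\label{reduction}

We now define the classes and prove Theorem~\ref{theorem:main}(a). Let $N^*(X_S)$ be the ring of cycles with rational coefficients modulo numerical equivalence. By~\ref{M1} it has finite dimension and is generated by the boundary divisors.

\begin{definition}
\label{definition:class}
Let $N_S=\bigoplus_jN_S^j$ be the subring of $W_S$-invariants of $N^*(X_S)$, with the intersection pairing. The \emph{class} of an $S$-graph $H=(V,E)$ is
\[
[H]:=\pi_*\prod_{uv\in E}e_{uv}\,,\qquad\text{where }\pi\colon X_V\to X_S\,.
\]
We denote by $R_S$ the linear span of the classes of all $S$-graphs.
\end{definition}

The classes $e_{uv}$ are invariant, so $[H]\in N_S^j$, where $j$ is the codimension of~$H$. The pairing on $N^*(X_S)$ is perfect, and averaging over~$W_S$ shows that it remains perfect on~$N_S$. For three vertices on the sphere, the next statement is proved in \cite[Section~4]{GGLS23}.

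\begin{proposition}
\label{proposition:gluing}
Let $V=V_1\cup V_2$ and $S=V_1\cap V_2$. Consider the forgetful morphisms $\sigma_i\colon X_V\to X_{V_i}$, $\eta_i\colon X_{V_i}\to X_S$, and $\pi\colon X_V\to X_S$. For all $\gamma_i\in N^*(X_{V_i})$,
\[
\pi_*(\sigma_1^*\gamma_1\cdot\sigma_2^*\gamma_2)=\eta_{1*}\gamma_1\cdot\eta_{2*}\gamma_2\,.
\]
\end{proposition}

\begin{proof}
Let $Z=X_{V_1}\times_{X_S}X_{V_2}$. By~\ref{M3} it is flat over both factors, so each of its components dominates both. Hence $U_{V_1}\times_{U_S}U_{V_2}$ is dense in~$Z$. By~\ref{M1} this is an open subset of an affine space and contains $U_V$ as a dense open subset. So $Z$ is irreducible and generically reduced, and $X_V\to Z$ is birational. If $\Delta$ is the diagonal of $X_S\times X_S$, the flatness of $\eta_1\times\eta_2$ gives
\[
(\sigma_1,\sigma_2)_*[X_V]=[Z]=(\eta_1\times\eta_2)^*[\Delta]\,.
\]
Intersecting with $\gamma_1\times\gamma_2$ and using the projection formula, we find
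\begin{equation}
\label{equation:degrees}
\int_{X_V}\sigma_1^*\gamma_1\cdot\sigma_2^*\gamma_2=\int_{X_S}\eta_{1*}\gamma_1\cdot\eta_{2*}\gamma_2\,.
\end{equation}
Replacing $\gamma_1$ by $\gamma_1\cdot\eta_1^*\xi$ shows that the two sides of the statement have the same pairing with every class~$\xi$.
\end{proof}

Take for $\gamma_i$ the product of the edge classes of~$H_i$. Then \eqref{equation:degrees} and~\ref{M4} give Theorem~\ref{theorem:main}(a).

\begin{corollary}
\label{corollary:closure}
The space $R_S$ is a subring of~$N_S$. For every forgetful morphism $\pi\colon X_V\to X_S$ we have $\pi_*R_V\subseteq R_S$ and $\pi^*R_S\subseteq R_V$.
\end{corollary}

\begin{proof}
By Proposition~\ref{proposition:gluing}, the product $[H_1][H_2]$ is the class of the gluing if the latter is simple. Otherwise it is zero, since $e_{uv}^2=0$. Pushing forward amounts to regarding a $V$-graph as an $S$-graph. Finally, \eqref{equation:degrees} holds for all~$\gamma_2$, so $\sigma_{2*}\sigma_1^*=\eta_2^*\eta_{1*}$. This says that pulling back amounts to adding isolated vertices.
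\end{proof}

\section{Description of a vertex of degree two}
\label{description}

Let $w\notin S$ be a new vertex, joined to two distinct vertices $a,b\in S$. In this section we compute the operator $\gamma\mapsto\pi_*(e_{aw}e_{bw}\gamma)$ on invariant divisors.

An extension to~$w$ of a label $\rho$ on~$S$ is specified by a \emph{position}. On the sphere there are three positions $\pP,\pZ,\pM$, which stand for $s_w=+,0,-$. In the plane a position is a pair $(\mu,\nu)$. Here $\mu$ is the block of~$\alpha$ that $w$ joins, or the symbol~$*$ if $w$ forms a new block, and $\nu$ has the same meaning for~$\beta$. We name a block by any of its elements. A vertex $u\in S$ has a position too, namely $s_u$ or $(u,u)$, which we denote simply by~$u$.

We define a commutative, nonassociative, bilinear product on formal linear combinations of positions. On the sphere,
\begin{equation}
\label{equation:rule_sphere}
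\pP\circ\pP=\pP\circ\pZ=2\pP\,,\quad
\pM\circ\pM=\pM\circ\pZ=2\pM\,,\quad
\pP\circ\pM=2\pZ\,,\quad
\pZ\circ\pZ=\pP+\pM\,.
\end{equation}
In the plane,
\begin{equation}
\label{equation:rule_plane}
(\mu,\nu)\circ(\mu',\nu')=
\begin{cases}
(\mu,\nu')+(\mu',\nu)&\text{if }\mu\ne\mu',\ \nu\ne\nu',\\
2(\mu,*)&\text{if }\mu=\mu',\ \nu\ne\nu',\\
2(*,\nu)&\text{if }\mu\ne\mu',\ \nu=\nu',\\
(\mu,*)+(*,\nu)&\text{if }\mu=\mu',\ \nu=\nu'.
\end{cases}
\end{equation}
In this case distinction, two symbols~$*$ count as different. For a weight~$f$ on $S\cup\{w\}$, let $f(\rho;C)$ be its value at the extension of~$\rho$ by the position~$C$, extended linearly in~$C$. We put
\[
(\El_{ab}f)(\rho):=f(\rho;a\circ b)\,.
\]

Call a label on $S\cup\{w\}$ \emph{horizontal} if it is trivial on~$S$ and both $\{a,w\}$ and $\{b,w\}$ are neutral.

\begin{proposition}
\label{proposition:rule}
If $f$ vanishes on horizontal labels, then $\El_{ab}f$ is a weight and
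\[
\pi_*\bigl(e_{aw}\,e_{bw}\,D(f)\bigr)=D(\El_{ab}f)\,.
\]
\end{proposition}

\begin{proof}
The product commutes with conjugation, and in each term of $a\circ b$ the pairs $\{a,w\}$ and $\{b,w\}$ are neutral. So $\El_{ab}f$ is a weight.

Let $\widetilde D$ be a boundary divisor that occurs in~$D(f)$. If $\{a,w\}$ is not neutral in its label, then $\pi_{aw}$ is constant on~$\widetilde D$ and $e_{aw}\widetilde D=0$. The same holds for~$b$, so we may assume that both pairs are neutral. The label is not horizontal, hence $\widetilde D$ maps onto a boundary divisor~$D$ of~$X_S$. By the projection formula, $\pi_*(e_{aw}e_{bw}\widetilde D)$ is $D$ times the degree of
\[
(\pi,\pi_{aw},\pi_{bw})\colon\widetilde D\longrightarrow D\times\PP^1\times\PP^1\,.
\]
We count the preimages of a general point of~$D$ and two general values $\lambda_a,\lambda_b$.

\emph{The sphere.} A general point of $D=D_I$ is a curve with two components. There are four divisors over~$D$, one for each way of distributing $P_w$ and $Q_w$ over the components. If three of four points lie on one component and the fourth does not, their cross-ratio is computed by replacing the fourth with the node.

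Suppose that $P_w$ and $Q_w$ both lie on the component of~$I$, so that the position is~$\pP$. Neutrality means $s_a,s_b\ne-$. For $u\in\{a,b\}$, the condition on the cross-ratio reads $Q_w=g_u(P_w)$. Here $g_u$ is a M\"obius transformation with general multiplier that fixes $P_u$ and~$Q_u$, one of which is replaced by the node if $s_u=0$. The solutions are the fixed points of $g_b^{-1}g_a$ other than a common fixed point of $g_a$ and~$g_b$. So there is one solution if $s_a=s_b=0$, and there are two otherwise. The position~$\pM$ is symmetric.

The other two divisors have position~$\pZ$, and neutrality means $s_a,s_b\ne0$. The condition for~$u$ determines the one of $P_w,Q_w$ that lies on the same component as $P_u$ and~$Q_u$. Each of the two divisors thus has degree one if $s_a\ne s_b$, and degree zero otherwise. These counts agree with~\eqref{equation:rule_sphere}.

\emph{The plane.} Let $(\alpha,\beta)$ be the label of~$\widetilde D$. The charts show that a general point of~$\widetilde D$ is the limit for $\varepsilon\to0$ of realizations
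\[
x_u=\bar x_u+\varepsilon x'_u\,,\qquad y_u=\varepsilon^{-1}\bar y_u+y'_u\,,
\]
where $\bar x$ is constant on the blocks of~$\alpha$, $\bar y$ is constant on the blocks of~$\beta$, and the parameters are otherwise general. Fix the parameters of the vertices in~$S$. In a chart in which $w$ is a leaf of both trees, the leading coefficients of the two new letters are coordinates on the fiber of $\widetilde D\to D$. So there are two unknowns. The first is $\bar x_w$ if $w$ is a singleton of~$\alpha$, and $x'_w$ otherwise. The second is $\bar y_w$ if $w$ is a singleton of~$\beta$, and $y'_w$ otherwise. By neutrality, each of $a$ and~$b$ is equivalent to~$w$ in exactly one partition. Up to conjugation there are two cases.

If $w\sim_\alpha a$ and $w\sim_\beta b$, then $\{a,b\}$ is far and the position is $(a,b)$. The equations
\[
(x'_w-x'_a)(\bar y_b-\bar y_a)=\lambda_a\,,\qquad(\bar x_a-\bar x_b)(y'_w-y'_b)=\lambda_b
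\]
have one solution. If $w\sim_\alpha a$ and $w\sim_\alpha b$, the equations are
\[
(x'_w-x'_a)(\bar y_w-\bar y_a)=\lambda_a\,,\qquad(x'_w-x'_b)(\bar y_w-\bar y_b)=\lambda_b\,.
\]
They have no solution unless $\bar y_w$ is an unknown, that is, unless the position is $(a,*)$. In that case they have one solution if $a\sim_\beta b$, and two otherwise. These counts agree with~\eqref{equation:rule_plane}.
\end{proof}

We say that a weight~$f$ on~$S$ is \emph{graphic} if $D(f)\in R_S$. By~\eqref{equation:edge} the weights $\far_{uv}$ and $\nul_{uv}$ are graphic. By Corollary~\ref{corollary:closure}, a graphic weight remains graphic on a larger set, and $\El_{ab}f$ is graphic whenever $f$ is graphic and vanishes on horizontal labels.

Two weights on $\{1,2,3\}$ will serve to read off the position of vertex~$3$. Let $r_\nul$ be the indicator of the label in which all three pairs are null. Writing $(\mu,\nu)$ for the planar position of~$3$ with respect to $\{1,2\}$, let
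\[
r_\far:=\far_{12}\cdot
\begin{cases}
\chi(\mu=1,\nu\ne2)+\chi(\mu\ne2,\nu=1)&\text{in the plane,}\\
2\chi(s_3=s_1)&\text{on the sphere.}
\end{cases}
\]

\begin{lemma}
\label{lemma:readout}
The class $D(r_\far)$ is a linear combination of the classes of two graphs. The weight $r_\nul$ agrees with a graphic weight on all labels without a far pair.
\end{lemma}

\begin{proof}
Consider a horizontal label. Up to conjugation, its restriction to~$S$ has a single $\alpha$-block and singleton $\beta$-blocks, respectively no value~$-$ and at most one zero. Neutrality of $\{a,w\}$ and $\{b,w\}$ then forces $w$ into that $\alpha$-block, respectively forces $s_w\ne-$. In particular, a horizontal label has no far pair.

So $q_{12;3}:=\El_{12}\far_{3w}$ is graphic. It represents the graph with edges $1w$, $2w$, $3w$. Its values, up to conjugation, are as follows:
\[
\begin{array}{l|l|l}
\{1,2\}&\text{plane}&\text{sphere}\\\hline
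\text{far}&\chi(\mu\ne1,\nu\ne2)+\chi(\mu\ne2,\nu\ne1)&0\\
\text{null}&\chi(\mu\ne2)+\chi(\nu\ne2)&\chi(s_3\ne0)\\
\text{neutral}&2\chi(\mu\ne2)&2\chi(s_3=-)
\end{array}
\]
In the last row we assume $1\sim_\alpha2$, respectively $s_1,s_2\ne-$. The table shows that $\nul_{12}-q_{12;3}$ equals $r_\nul$ on labels without a far pair.

By the last row, $q_{2w;3}$ vanishes on horizontal labels. So $q':=\El_{12}q_{2w;3}$ represents the graph with edges $1w$, $2w$, $2w'$, $ww'$, $3w'$. The pair $\{2,w\}$ is neutral in both terms of $1\circ2$, so only the last row is needed to evaluate~$q'$. We find $q'/2=q_{12;3}$ if $\{1,2\}$ is null or neutral. If it is far, we find $q'/2=\chi(\mu\ne2)+\chi(\nu\ne2)$ in the plane and $q'/2=2\chi(s_3=s_1)$ on the sphere. Therefore $r_\far=q'/2-q_{12;3}$.
\end{proof}

\begin{example}
Join a vertex~$u$ to $1$ and~$2$, and join $3$ to $1$ and~$u$. If $\{1,2\}$ is far, then $1\circ(1\circ2)$ is $2(1,*)+2(*,1)$ in the plane, and four times the position of~$1$ on the sphere. There $r_\far$ takes the values $4$ and~$8$, respectively. The two graphs of Lemma~\ref{lemma:readout} become the prism~$G$ and a graph on five vertices with $8$ realizations. So $\cnt_2(G)/2-8=4$ and $\cnt_{S^2}(G)/2-8=8$, which gives the known values $24$ and~$32$.
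\end{example}

\section{Classes of graphs span the invariant classes}
\label{classes}

Here we prove that $R_S=N_S$, first for divisors and then in general. Afterwards we compute dimensions and specialize to calligraphs.

\minisec{Circuits}
Fix two vertices $1,2$ and a type $\tau\in\{\far,\nul\}$. A label \emph{has type~$\tau$} if the pair $\{1,2\}$ is of that type. A \emph{$\tau$-weight} is a weight supported on such labels.

A \emph{circuit} on a set $T\supseteq\{1,2\}$ is a sequence of new vertices $w_1,\dots,w_l$ with $l\ge1$, each joined to two distinct vertices that are in~$T$ or earlier in the sequence. Starting from a label~$\rho$ on~$T$ and applying the product~$\circ$ at each step, we obtain $2^l$ extensions of~$\rho$, counted with multiplicity. The \emph{output} of the circuit is the function that sends $\rho$ to the sum of the resulting positions of~$w_l$ with respect to~$T$. A block that does not meet~$T$ is recorded as~$*$. A \emph{probe} is a rational linear combination of outputs. The sum of the coefficients of a probe does not depend on~$\rho$. We use two rules.
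\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} If $u\ne v$ are in~$T$ and $C,C'$ are probes, then $u\circ v$, $u\circ C$, and $C\circ C'$ are probes.
\item\label{P2} If $f$ is a graphic $\tau$-weight on $T\cup\{w\}$ and $C$ is a probe on~$T$, then $\rho\mapsto f(\rho;C(\rho))$ is a graphic $\tau$-weight on~$T$.
\end{enumerate}
By linearity it suffices to check both for single circuits. For~\ref{P1}, take disjoint copies of the circuits and add one last vertex. A new vertex can only join blocks of its two neighbors, so the copies never share a block that is disjoint from~$T$. This matches our convention on the symbol~$*$. For~\ref{P2}, let $w_l$ play the role of~$w$ and apply Proposition~\ref{proposition:rule} to $w_l,\dots,w_1$ in turn. Each intermediate weight is a $\tau$-weight, and so it vanishes on horizontal labels.

\begin{lemma}
\label{lemma:circuits}
If $r_\tau$ is graphic, then every $\tau$-weight on every set $S\supseteq\{1,2\}$ is graphic.
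\end{lemma}

\begin{proof}
We first break the symmetry under conjugation. In the plane, put
\[
\pa=(1,*)\,,\quad\pb=(*,1)\,,\quad\pI=(1,1)\,,\quad\pg=(*,*)\,.
\]
If $\tau=\nul$, let $\ph=1\circ2$. If $\tau=\far$, let $\ph=\frac12\bigl(1\circ(1\circ2)\bigr)$ in the plane and $\ph=\frac14(1\circ2)\circ(1\circ2)$ on the sphere. On labels of type~$\tau$, the probe~$\ph$ equals $\pa+\pb$, respectively $\pP+\pM$.

Let $T=S\cup\{o\}$ with a new vertex~$o$. For a label~$\rho$ of type~$\tau$ on~$S$, let $\rho^+$ be its extension with $o$ in position~$\pa$, respectively~$\pP$. Let $\Omega$ be the set of all these~$\rho^+$.

\textbf{Claim.} Every function $\varphi\colon\Omega\to\Q$ is the restriction of a graphic $\tau$-weight~$f$ on~$T$.

Granting the claim, \ref{P2} shows that $\rho\mapsto f(\rho;\ph)=\varphi(\rho^+)+\varphi(\bar\rho^{\,+})$ is graphic. Every $\tau$-weight on~$S$ has this form, so the lemma follows. To prove the claim, we consider probes on~$T$ as functions on~$\Omega$ only.

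\emph{The sphere.} The constants $\pP=\frac18\bigl(o\circ(o\circ\ph)\bigr)$, $\pM=\ph-\pP$, and $\pZ=\frac12\,\pP\circ\pM$ are probes. Let $\mathcal F$ be the space of functions~$\varphi$ for which $\varphi\cdot(\pZ-\pP)$ is a probe. We have
\begin{gather*}
(\pZ-\pP)\circ\pM=-2(\pZ-\pM)\,,\qquad(\pZ-\pM)\circ\pP=-2(\pZ-\pP)\,,\\
\bigl((\pZ-\pP)\circ(\pZ-\pP)\bigr)\circ\pP=2(\pZ-\pP)\,.
\end{gather*}
By the first line, $\varphi\in\mathcal F$ if and only if $\varphi\cdot(\pZ-\pM)$ is a probe. By the second, $\mathcal F$ is closed under products. For $u\in S$,
\[
u\circ\pP-2\pP=2\chi(s_u=-)(\pZ-\pP)\,,\qquad u\circ\pM-2\pM=2\chi(s_u=+)(\pZ-\pM)\,.
\]
So $\mathcal F$ is an algebra that contains the constants and separates the points of the finite set~$\Omega$. Hence it contains all functions, and $\varphi\cdot(\pP+\pM-2\pZ)$ is always a probe. At $\pP+\pM-2\pZ$, the weight $r_\far$ takes the value~$2$ if $\tau=\far$, and $r_\nul$ takes the value~$-2$ if $\tau=\nul$. Applying~\ref{P2} to~$r_\tau$ proves the claim.

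\emph{The plane.} The constants $\pa=\frac12(1\circ o)$ and $\pb=\ph-\pa$ are probes. So are $\pg$ and~$\pI$, because $\pa\circ\pb=\pI+\pg$ and $\pa\circ(\pI+\pg)=3\pa+\pg$. For every position $(\mu,\nu)$ we compute successively
\begin{align*}
(\mu,\nu)\circ\pg&=(\mu,*)+(*,\nu)\,,\\
\bigl((\mu,\nu)\circ\pg\bigr)\circ\pa&=(\mu,*)+(1,\nu)+\pa+\pg\,,\\
\bigl(((\mu,\nu)\circ\pg)\circ\pa\bigr)\circ\pa&=(\mu,*)+6\pa+\pg\,.
\end{align*}
Hence the linear map $\mathrm{pr}_1\colon(\mu,\nu)\mapsto(\mu,*)$ sends probes and vertices to probes. Using $\pb$ in place of~$\pa$, the same holds for $\mathrm{pr}_2\colon(\mu,\nu)\mapsto(*,\nu)$. Next, put
\[
\pk:=(\pa-\pg)\circ(\pb-\pg)=\pI-\pa-\pb+\pg\,.
\]
Then $\pk\circ\pa=\pa-\pI$ and $\pk\circ\pb=\pb-\pI$, so $\mathrm{pr}_2(\pk\circ\pa)=\pg-\pb$ and $\mathrm{pr}_1(\pk\circ\pb)=\pg-\pa$. Therefore, if one of $\varphi\cdot(\pa-\pg)$, $\varphi\cdot(\pb-\pg)$, $\varphi\cdot\pk$ is a probe, then all three are. By the definition of~$\pk$, the functions~$\varphi$ with this property form an algebra~$\mathcal F$, which contains the constants.

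For $u,v\in S$, both $(v,*)$ and $(u,1)=(u,*)\circ\pb-\pg$ are probes, and
\[
\mathrm{pr}_2\bigl((u,1)\circ(v,*)\bigr)-2\pg=\chi(u\not\sim_\alpha v)\,(\pb-\pg)\,.
\]
So $\mathcal F$ contains $\chi(u\not\sim_\alpha v)$, and symmetrically $\chi(u\not\sim_\beta v)$. It separates the points of~$\Omega$ and thus contains all functions. Finally, $r_\far$ takes the value~$1$ at $\pa-\pg$ if $\tau=\far$, and $r_\nul$ takes the value~$1$ at~$\pk$ if $\tau=\nul$. Applying~\ref{P2} to~$r_\tau$ proves the claim.
\end{proof}

\begin{proposition}
\label{proposition:divisors}
Every weight is graphic.
\end{proposition}

\begin{proof}
Any two vertices can play the role of $1$ and~$2$. By Lemmas \ref{lemma:readout} and~\ref{lemma:circuits}, every weight supported on labels with a far pair is graphic. By the second part of Lemma~\ref{lemma:readout}, $r_\nul$ is then graphic. By Lemma~\ref{lemma:circuits} again, so is every weight supported on labels with a null pair. Each nontrivial label has a far pair or a null pair.
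\end{proof}

\minisec{Higher codimension}
A ring of invariants need not be generated by its divisors, so a further step is required. We break the symmetry once more, this time with a stratum of a larger moduli space.

\begin{lemma}
\label{lemma:section}
There are a set $V\supset S$ and a stratum $\Sigma\subset X_V$ such that:
\begin{enumerate}[label=(\roman*)]
\item $\pi$ maps $\Sigma$ birationally onto~$X_S$;
\item the sum of the $W_V$-orbit of~$\Sigma$ is a product of divisors of the form $D(f)$;
\item for each boundary divisor $D$ of~$X_S$ there is a weight~$f$ on~$V$ with $D(f)\cdot\Sigma=\pi^*D\cdot\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(iii) it suffices to find a component $\widetilde D$ of $\pi^*D$ such that $\Sigma$ is disjoint from all other components, and from all other divisors in the orbit of~$\widetilde D$. The sum of that orbit then serves as~$D(f)$.

\emph{The sphere.} Add a new vertex $u'$ for every $u\in S$. Put $I_u=\{P_{u'},Q_{u'}\}$ and
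\[
\Sigma=\bigcap_{u\in S}\bigl(D_{I_u}\cap D_{I_u\cup\{P_u\}}\bigr)\,.
\]
The curves in~$\Sigma$ arise from those in~$X_S$ by attaching at each~$P_u$ a tail without moduli, which gives~(i). The orbit sum is $\prod_uD_{I_u}\bigl(D_{I_u\cup\{P_u\}}+D_{I_u\cup\{Q_u\}}\bigr)$, which gives~(ii). A boundary divisor that maps into the boundary of~$X_S$ has at least two old marked points on each side. By the intersection rule for boundary divisors~\cite{Kee92}, it can meet $D_{I_u\cup\{P_u\}}$ only if $P_{u'}$, $Q_{u'}$, $P_u$ are on the same side. Exactly one component~$\widetilde D$ of $\pi^*D$ satisfies this for all~$u$. Any other divisor in its orbit separates $P_u$ from~$I_u$ for some~$u$.

\emph{The plane.} Let $V=S\cup\{w\}$ and fix $u\in S$. Let $\rho_1$ be the label whose only small letter is~$x_{uw}$. Let $\rho_2$ be the label whose small letters are $x_{uw}$ and all $1/y_{vw}$ with $v\in S$. Put $\Sigma=D_{\rho_1}\cap D_{\rho_2}$. In a chart whose list ends with $1/y_{uw},x_{uw}$, the stratum~$\Sigma$ is the zero set of the last two coordinates and $\pi$ is the projection to the others. This gives~(i). The labels $\rho_1$ and $\bar\rho_2$ are incomparable, and so are $\bar\rho_1$ and~$\rho_2$. Hence the orbit sum is $(D_{\rho_1}+D_{\bar\rho_1})(D_{\rho_2}+D_{\bar\rho_2})$, which gives~(ii). A label that is nontrivial on~$S$ has a small letter not involving~$w$. So its divisor meets~$\Sigma$ only if the label lies above~$\rho_2$, which means that $w$ has position $(u,*)$. This holds for exactly one component of $\pi^*D$, and it fails for the conjugate of that component.
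\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}(b)]
Let $D_1,\dots,D_j$ be boundary divisors of~$X_S$, and let $f_1,\dots,f_j$ be the weights given by Lemma~\ref{lemma:section}(iii). By Lemma~\ref{lemma:section}(ii), Proposition~\ref{proposition:divisors}, and Corollary~\ref{corollary:closure}, the ring $R_V$ contains
\[
D(f_1)\cdots D(f_j)\sum_{g\in W_V}g\Sigma=\sum_{g\in W_V}g\bigl(\pi^*(D_1\cdots D_j)\cdot\Sigma\bigr)\,.
\]
Its pushforward lies in~$R_S$, and by Lemma~\ref{lemma:section}(i) it is a positive multiple of $\sum_{g\in W_S}g(D_1\cdots D_j)$. These sums span~$N_S^j$. The assertion on the rank now follows from~(a), since the pairing is perfect.
\end{proof}

\minisec{Dimensions and calligraphs}

\begin{proof}[Proof of Theorem~\ref{theorem:main}(c)]
The variety $X_S$ is rational, so numerical and linear equivalence of divisors agree over~$\Q$. By~\ref{M1}, the space $N_S^1$ is therefore the space of weights modulo the invariant part of $\bigl(\mathcal O(U_S)^\times/\C^\times\bigr)\otimes\Q$. Counting nontrivial labels up to conjugation, the space of weights has dimension $\binom{B_k+1}{2}-1$ in the plane and $\frac{3^k-1}{2}-k$ on the sphere.

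In the plane the units are Laurent monomials in the letters, and the $\binom k2$ products $x_{uv}y_{uv}$ form a basis of the invariant part. On the sphere the units are products of powers of differences of marked points, with total exponent zero at each point. They form the kernel of an equivariant surjection $\Q^{\text{pairs}}\to\Q^{\text{points}}$. There are $k+\binom k2$ orbits of pairs and $k$ orbits of points, so the invariant part again has dimension~$\binom k2$. This gives~$d_1(k)$.

The total dimension is at most the number of strata, which is $2^{O(k\log k)}$. Indeed, on the sphere the strata are stable trees with $2k$ labeled leaves. In the plane they are subsets of maximal chains of labels, and a maximal chain is determined by two sequences of $k-1$ mergers of blocks and a way of interleaving them.

In the plane the lower bound follows from the value of~$d_1(k)$. On the sphere, for $k\ge3$, the stratum $\bigcap_uD_{\{P_u,Q_u\}}\cong\M{k}$ is fixed pointwise by~$W_S$. Pull back a class from $\M{k}$ along the morphism that forgets all~$Q_u$, and average over~$W_S$. The result restricts to the original class, so $N_S$ surjects onto $N^*(\M{k})$. The latter has dimension at least $(k-2)!$, because $\M{k}$ has a birational morphism to a smooth projective toric variety with $(k-2)!$ fixed points~\cite{LM00}.
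\end{proof}

Now let $S=\{0,1,2\}$. Removing the edge $\{1,2\}$ from a calligraph leaves an $S$-graph of codimension one. The three basic calligraphs of \cite{GEL24,GGLS23} become the graph~$H_L$ with the edge $01$, the graph~$H_R$ with the edge $02$, and the graph~$H_C$ with one new vertex joined to $0$, $1$,~$2$. In the plane, the following is the proof by moduli spaces asked for in~\cite{GGLS23}.

\begin{corollary}[\cite{GEL24,GGLS23}]
\label{corollary:calligraphs}
In each geometry one can assign a triple $(a,b,c)\in\Z^3$ to every $S$-graph of codimension one, so that $H_L,H_R,H_C$ receive $(1,1,0)$, $(1,0,1)$, $(2,0,0)$, and
\[
\cnt\bigl((H_1\cup_SH_2)+\{1,2\}\bigr)=2(a_1a_2-b_1b_2-c_1c_2)\,.
\]
\end{corollary}

\begin{proof}
The left side is $\int e_{12}[H_1][H_2]$. Let $N'$ be the quotient of $N_S^1$ by the classes $D(f)$ with $f$ supported on labels in which $\{1,2\}$ is not neutral. These divisors miss a general fiber of~$\pi_{12}$, so the form $\int e_{12}\gamma_1\gamma_2$ descends to~$N'$. In both geometries there are, up to conjugation, five nontrivial labels with $\{1,2\}$ neutral. Equation~\eqref{equation:edge} for the pairs $\{0,1\}$ and $\{0,2\}$ gives two independent relations among them, so $\dim N'\le3$.

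A vertex of degree two doubles the number of realizations. Hence the Gram matrix of $H_L,H_R,H_C$ has rows $(0,2,4)$, $(2,0,4)$, $(4,4,8)$. It is invertible and equals the Gram matrix of the three given triples. This identifies $N'$ with~$\Q^3$ and proves the formula.

For integrality, take the curve in a general fiber of $\pi_{12}$ on which $x_0$, respectively~$P_0$, has a general fixed value. Its intersection numbers with $[H_L],[H_R],[H_C]$ are $1,1,2$, so its intersection number with~$[H]$ is~$a$. Moreover, $2(a-b)$ and $2(a-c)$ are realization numbers of graphs with at least three vertices. They are even, because reflection pairs up the realizations.
\end{proof}

\section{The recursion}
\label{recursion}

Theorem~\ref{theorem:main}(b) provides an analogue of the three basic calligraphs for every separator. For each~$j$ there are $d_j(k)$ fixed graphs~$F_i$ such that the numbers $\cnt(H\cup_SF_i)$ determine the class of any~$H$ of codimension~$j$. To bound the running time, however, it is easier to compute directly with cycle classes.

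\begin{lemma}
\label{lemma:tables}
In time $2^{O(k\log k)}$ one can compute, for all subsets $S'\subseteq S$ with $|S'|\ge2$, a basis and the multiplication table of $N^*(X_{S'})$, the degree map, the classes~$e_{uv}$, and the matrices of all forgetful pullbacks and pushforwards.
\end{lemma}

\begin{proof}
There are $2^{O(k\log k)}$ strata, and they can be listed as chains or trees. Let $\Sigma$ be a stratum and $D$ a boundary divisor. If $\Sigma\not\subseteq D$, then $D\cdot\Sigma$ is a stratum or zero. Otherwise there is a unit on $U_S$ that has order one along~$D$ and order zero along the other boundary divisors containing~$\Sigma$. In the plane it is a coordinate~$t_i$ of the chart of~$\Sigma$. On the sphere it is a cross-ratio of four marked points, taken from four different branches at the edge of the tree that corresponds to~$D$, two at each end. Subtracting its divisor replaces $D$ by a combination, with coefficients $0,\pm1$, of boundary divisors that do not contain~$\Sigma$.

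So multiplication by~$D$ is given by an explicit integer matrix on the set of strata. Every stratum is a product of at most $2k-3$ boundary divisors, and strata of dimension zero have degree one. We thus obtain all products of strata and their pairing matrix, whose kernel is numerical equivalence. Pullbacks and edge classes are given by the pullbacks of boundary divisors described in Section~\ref{moduli}. Pushforwards are the adjoints of pullbacks. All of this is linear algebra on matrices of total bit size $2^{O(k\log k)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:treewidth}]
Compute a rooted tree decomposition of~$G$ of width $O(\omega)$ with $O(n)$ nodes; this takes time $2^{O(\omega)}n$ by~\cite{Kor21}. Add two fixed vertices of~$G$ to all bags, so that any two bags share at least two vertices. Assign each edge to one bag that contains it, and compute the tables of Lemma~\ref{lemma:tables}.

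For a node~$i$ with bag~$S_i$, let $H_i$ be the $S_i$-graph formed by the vertices in the bags of the subtree at~$i$ and the edges assigned to those bags. For a child~$l$ of~$i$, let $\gamma_l$ be the class obtained by pushing $[H_l]$ forward to $X_{S_l\cap S_i}$ and pulling it back to~$X_{S_i}$. The graphs of different children meet only inside~$S_i$. So Proposition~\ref{proposition:gluing} and the proof of Corollary~\ref{corollary:closure} give
\[
[H_i]=\prod_{uv\text{ assigned to }i}e_{uv}\ \cdot\prod_{l\text{ child of }i}\gamma_l\,.
\]
We evaluate this from the leaves to the root. By~\ref{M4}, the degree of the class at the root is~$\cnt(G)$.

The computation uses $O(n)$ linear or bilinear operations from the tables, and each intermediate result is used once. After clearing a common denominator of the tables, the bit length of the entries of a result exceeds the sum of those of its arguments by at most $2^{O(\omega\log\omega)}$. So all numbers have at most $2^{O(\omega\log\omega)}n$ bits.
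\end{proof}

\section{Hardness of the general case}
\label{hardness}

Finally, we use the circuits of Section~\ref{classes} to count the independent sets of a graph, a \#P-complete problem~\cite{PB83}. Expanding a long product of probes may produce exponentially many circuits. We avoid this by multiplying only by \emph{simple} probes, that is, by scalar multiples of the output of one circuit.

\begin{proof}[Proof of Theorem~\ref{theorem:hardness}]
Let $\Gamma$ be a graph with $i(\Gamma)$ independent sets, and take $\tau=\far$. The probe~$\ph$ from the proof of Lemma~\ref{lemma:circuits} is simple.

\emph{The plane.} Let $T=\{1,2,o\}\sqcup V(\Gamma)$. Consider the labels of type~$\far$ in which $o$ has position~$\pa$ and the vertices of~$\Gamma$ are added one after the other in position $\pa$ or~$\pb$. Let $J$ be the set of vertices in position~$\pb$. The probe $\pa=\frac12(1\circ o)$ is simple. For $v\in V(\Gamma)$, the simple probe $Y_v=\frac12(1\circ v)$ equals $\pb$ if $v\in J$, and $\pa$ otherwise. From~\eqref{equation:rule_plane} we get
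\begin{gather*}
(\pa-\pg)\circ\pa=\pa-\pg\,,\qquad(\pa-\pg)\circ\pb=\pI-\pb\,,\\
(\pI-\pb)\circ\pb=0\,,\qquad\bigl((\pI-\pb)\circ\pa\bigr)\circ\pa=\pa-\pg\,.
\end{gather*}
Hence the operation
\[
C\longmapsto\bigl(((C\circ Y_u)\circ Y_v)\circ\pa\bigr)\circ\pa
\]
sends $\pa-\pg$ to zero if $u,v\in J$, and fixes it otherwise. Start from the probe $\pa-\pg$ and apply this operation once for each edge $uv$ of~$\Gamma$. Evaluating $r_\far$ at the result gives, by~\ref{P2}, a graphic $\far$-weight on~$T$ whose value is $\chi(J\text{ is independent})$.

Now remove the vertices of~$\Gamma$ and then~$o$, each time by~\ref{P2} with the probe~$\ph$. This sums over all~$J$ and over the two positions of~$o$, which contribute equally by conjugation. We obtain the weight $2\,i(\Gamma)\,\far_{12}$ on $\{1,2\}$.

\emph{The sphere.} Let $T=\{1,2\}\sqcup V(\Gamma)$. Consider the labels with $s_1=+$, $s_2=-$, and $s_v\ne0$ for all $v\in V(\Gamma)$, and let $J=\{v\in V(\Gamma):s_v=+\}$. On these labels $\pZ=\frac12(1\circ2)$, $\pP=\frac12(1\circ\pZ)$, and $\pM=\frac12(2\circ\pZ)$ are simple probes. The simple probe $Y_{uv}=\frac18\bigl((u\circ v)\circ\pM\bigr)\circ\pP$ equals $\pP$ if $u,v\in J$, and $\pZ$ otherwise. By~\eqref{equation:rule_sphere}, the operation
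\[
C\longmapsto\tfrac12(C\circ Y_{uv})\circ\pP
\]
sends $\pP-\pZ$ to zero if $u,v\in J$, and fixes it otherwise. Apply it to $\pP-\pZ$ for all edges of~$\Gamma$, evaluate~$r_\far$, and remove the vertices of~$\Gamma$ with the probe~$\ph$. Since $r_\far$ takes the value~$2$ at $\pP-\pZ$, we again obtain $2\,i(\Gamma)\,\far_{12}$.

\emph{Conclusion.} In both geometries the resulting divisor on $X_{\{1,2\}}$ has degree $2\,i(\Gamma)$. The initial probe is a combination of a bounded number of circuits, and multiplying by simple probes does not increase this number. By Lemma~\ref{lemma:readout}, the weight $r_\far$ is represented by two graphs. Using~\ref{P2} with one circuit just attaches that circuit to each graph. So we have written the divisor as $\sum_l\kappa_l[G_l]$, where the number of terms is bounded independently of~$\Gamma$. The $G_l$ are $\{1,2\}$-graphs of codimension one with $O(|V(\Gamma)|+|E(\Gamma)|)$ vertices. They and the rational numbers~$\kappa_l$ can be written down in polynomial time. Each $G_l$ has $2|V(G_l)|-3$ edges, so~\ref{M4} yields
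\[
2\,i(\Gamma)=\sum_l\kappa_l\,\cnt(G_l)\,.
\]
Minimal rigidity can be tested in polynomial time~\cite{JH97}, and the graphs that fail the test contribute zero. Thus a bounded number of realization numbers of minimally rigid graphs determine~$i(\Gamma)$.
\end{proof}

\begin{remark}
The cone over a minimally rigid graph~$G$ is minimally rigid in three-dimensional space. By \cite[Theorem~1.2]{DG24}, it has as many realizations there as $G$ has on the sphere, both counted up to all isometries. So counting realizations is \#P-hard in dimension three as well. We do not know whether Theorem~\ref{theorem:main} has an analogue in that dimension.
\end{remark}

\begin{thebibliography}{GGLS23}

\bibitem[CDG25]{CDG25} O.~Clarke, S.~Dewar, D.~Green Tripp, J.~Maxwell, A.~Nixon, Y.~Ren, B.~Smith, \emph{A tropical approach to rigidity: counting realisations of frameworks}, preprint (2025).

\bibitem[CGG18]{CGG18} J.~Capco, M.~Gallet, G.~Grasegger, C.~Koutschan, N.~Lubbes, J.~Schicho, \emph{The number of realizations of a Laman graph}, SIAM J. Appl. Algebra Geom. 2 (2018), 94--125.

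\bibitem[DG24]{DG24} S.~Dewar, G.~Grasegger, \emph{The number of realisations of a rigid graph in Euclidean and spherical geometries}, Algebr. Comb. 7 (2024); arXiv:2309.16416.

\bibitem[DGS25]{DGS25} S.~Dewar, G.~Grasegger, J.~Schicho, A.~K. Tewari, A.~Warren, \emph{Computing the number of realisations of a rigid graph}, arXiv:2510.02988.

\bibitem[DNS26]{DNS26} S.~Dewar, A.~Nixon, B.~Smith, \emph{Odd realisation numbers of rigid graphs}, arXiv:2611.12245.

\bibitem[DP95]{DP95} C.~De Concini, C.~Procesi, \emph{Wonderful models of subspace arrangements}, Selecta Math. 1 (1995).

\bibitem[FLS07]{FLS07} M.~Freedman, L.~Lov\'asz, A.~Schrijver, \emph{Reflection positivity, rank connectivity, and homomorphism of graphs}, J. Amer. Math. Soc. 20 (2007).

\bibitem[Ful98]{Ful98} W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[GEL24]{GEL24} G.~Grasegger, B.~El Hilany, N.~Lubbes, \emph{Coupler curves of moving graphs and counting realizations of rigid graphs}, Math. Comp. 93 (2024); arXiv:2205.02612.

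\bibitem[GGLS21]{GGLS21} M.~Gallet, G.~Grasegger, J.~Legersk\'y, J.~Schicho, \emph{On the existence of paradoxical motions of generically rigid graphs on the sphere}, SIAM J. Discrete Math. 35 (2021); arXiv:1908.00467.

\bibitem[GGLS23]{GGLS23} M.~Gallet, G.~Grasegger, N.~Lubbes, J.~Schicho, \emph{Calligraphs and sphere realizations}, arXiv:2308.15305.

\bibitem[GGS20]{GGS20} M.~Gallet, G.~Grasegger, J.~Schicho, \emph{Counting realizations of Laman graphs on the sphere}, Electron. J. Combin. 27 (2020); arXiv:1903.01145.

\bibitem[GLS19]{GLS19} G.~Grasegger, J.~Legersk\'y, J.~Schicho, \emph{Graphs with flexible labelings}, Discrete Comput. Geom. 62 (2019).

\bibitem[JH97]{JH97} D.~J. Jacobs, B.~Hendrickson, \emph{An algorithm for two-dimensional rigidity percolation: the pebble game}, J. Comput. Phys. 137 (1997).

\bibitem[JO19]{JO19} B.~Jackson, J.~C. Owen, \emph{Equivalent realisations of a rigid graph}, Discrete Appl. Math. 256 (2019); arXiv:1204.1228.

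\bibitem[Kee92]{Kee92} S.~Keel, \emph{Intersection theory of moduli space of stable $n$-pointed curves of genus zero}, Trans. Amer. Math. Soc. 330 (1992), 545--574.

\bibitem[Knu83]{Knu83} F.~Knudsen, \emph{The projectivity of the moduli space of stable curves, II}, Math. Scand. 52 (1983).

\bibitem[Kor21]{Kor21} T.~Korhonen, \emph{A single-exponential time 2-approximation algorithm for treewidth}, Proceedings of FOCS 2021.

\bibitem[Lam70]{Lam70} G.~Laman, \emph{On graphs and rigidity of plane skeletal structures}, J. Engrg. Math. 4 (1970), 331--340.

\bibitem[LM00]{LM00} A.~Losev, Yu.~Manin, \emph{New moduli spaces of pointed curves and pencils of flat connections}, Michigan Math. J. 48 (2000).

\bibitem[Lov12]{Lov12} L.~Lov\'asz, \emph{Large networks and graph limits}, American Mathematical Society, 2012.

\bibitem[PB83]{PB83} J.~S. Provan, M.~O. Ball, \emph{The complexity of counting cuts and of computing the probability that a graph is connected}, SIAM J. Comput. 12 (1983).

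\bibitem[Pol27]{Pol27} H.~Pollaczek-Geiringer, \emph{\"Uber die Gliederung ebener Fachwerke}, Z. Angew. Math. Mech. 7 (1927).

\bibitem[Tev07]{Tev07} J.~Tevelev, \emph{Compactifications of subvarieties of tori}, Amer. J. Math. 129 (2007).

\end{thebibliography}

\end{document}
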